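\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\title{Universality from Two Vectors: Testing Quantum Controllability\\ in Nearly Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the cost of deciding whether $m$ given $d\times d$ Hamiltonians generate the Lie algebra $\su(d)$. This is the standard condition for a quantum system to be controllable, or universal. The usual tests do linear algebra in dimension $d^2$ or higher, and the textbook one takes $O(md^6)$ operations. We prove the following, also for systems that contain discrete gates in addition to at least one Hamiltonian.
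\begin{enumerate}
\item Universality can be decided with $O(d^{\omega+1}+md^3)$ arithmetic operations, where $\omega$ is the matrix multiplication exponent.
\item Non-universal systems can be told apart from systems of spectral gap at least $\gamma$ with $md^{\omega}\polylog(md/\gamma)$ bit operations. The gap is positive precisely when the system is universal.
\item In any group, a random straight-line program of length $m\polylog(N/\gamma)$ in the $m$ generators mixes in each $N$-dimensional unitary representation of gap at least $\gamma$. A random walk can need $\Omega(1/\gamma)$ steps for this.
\end{enumerate}
Both tests are randomized, and neither ever accepts a non-universal system.
\end{abstract}

\section{Introduction}

Suppose that a quantum system with $d$ levels can be driven by Hamiltonians $H_1,\dots,H_m$, each for any length of time. Can every unitary be implemented? A classical answer is the \emph{Lie algebra rank condition}: up to global phases, this is possible if and only if the $H_i$ generate $\su(d)$~\cite{JS72,RSDRP95}. On $q$ qubits we have $d=2^q$, so the exponent of $d$ determines how large a system one can check.

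The textbook method adds commutators to a basis until its span is closed~\cite{SFS01}. The basis has up to $d^2-1$ members with $d^2$ entries each. Gaussian elimination therefore takes $O(md^6)$ operations, and merely storing the basis takes $\Theta(d^4)$ space. Zeier and Schulte-Herbr\"uggen~\cite{ZS11} replaced the closure computation by a criterion on the commutant of the tensor square (see also~\cite{ZZ15}), which is a linear system in $d^4$ unknowns. Sawicki, Mattioli and Zimbor\'as~\cite{SMZ21} gave a related criterion for discrete gates. Recently, Xue, Chen and Huang~\cite{XCH26} obtained a test with $O(md^5)$ operations, given a certificate that the generated group contains a maximal torus. Much cheaper criteria are known for special inputs, such as a drift with non-degenerate transitions~\cite{Alt02} or Pauli strings~\cite{SBP26}. This leaves a wide gap between the input size $md^2$ and the cost of a general test.

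\begin{center}
\emph{Can universality be tested for the price of a few $d\times d$ matrix products per generator?}
\end{center}

\subsection{Our Results}

A \emph{system} is a list of $m$ generators in dimension $d\ge3$. Each generator is a Hamiltonian or a unitary gate, and at least one is a Hamiltonian. Section~\ref{sec:prelim} has the precise definitions.

\subsubsection{An Exact Test}

Our starting point is that one never has to know the whole Lie algebra. Its action on two vectors already decides universality, and for random vectors this action is spanned by $O(d)$ matrices that are easy to find.

\begin{theorem}[Exact Test]\label{thm:exact}
There is a randomized algorithm that uses $O(d^{\omega+1}+md^3)$ arithmetic operations, rejects every non-universal system, and accepts every universal system with high probability.
\end{theorem}

With the recent bound $\omega\le 9/4$~\cite{OAI26}, the exponent $\omega+1$ is at most $3.25$. The two ingredients have classical relatives. Controllability has long been related to transitivity on states~\cite{AD03}, and Gago-Encinas et al.~\cite{GHRJK23} test it through the rank of the Jacobian of a parametrized circuit. That families of vector fields stabilize quickly at a generic point is a basic principle of nonlinear control~\cite{HK77}.

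\subsubsection{Nearly Matrix Multiplication Time}

The algorithm of Theorem~\ref{thm:exact} may compute $\Theta(d)$ matrix products one after another. Our main result needs only polylogarithmically many per generator. It is stated in terms of the \emph{gap} of the system (Definition~\ref{def:gap}), which measures by what margin the adjoint representation is irreducible. The gap is positive if and only if the system is universal, so its inverse is a condition number for the problem.

\begin{theorem}[Main Theorem]\label{thm:main}
There is a randomized algorithm that, given a system and $\gamma\in(0,1]$, uses $md^{\omega}\polylog(md/\gamma)$ bit operations and reads $\polylog(d/\gamma)$ bits of each input entry. It rejects every non-universal system, and accepts every system of gap at least $\gamma$ with high probability.
\end{theorem}

This answers the question above for every gap $\gamma\ge 2^{-d^{o(1)}}$. To certify universality one does not need to know $\gamma$, since one can try $\gamma=2^{-2^i}$ for $i=0,1,2,\dots$. We also observe that deciding universality is at least as hard as deciding whether a matrix is singular (Observation~\ref{obs:hard}), for which nothing faster than matrix multiplication is known.

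\subsubsection{Fast Mixing by Straight-Line Programs}

Theorem~\ref{thm:main} needs well-mixed elements of the generated group. We obtain them by reusing intermediate products. Given group elements $h_1,\dots,h_K$, their \emph{random cube element} is $h_K^{e_K}\cdots h_1^{e_1}$, where the $e_i\in\{0,1\}$ are independent and uniform. A unitary representation $\rho$ has \emph{gap at least $\gamma$} for $s_1,\dots,s_m$ if
\[
\frac1{2m}\sum_{i=1}^m\|\rho(s_i)x-x\|^2\ \ge\ \gamma\|x\|^2\qquad\text{for all vectors }x.
\]

\begin{theorem}[Fast Mixing]\label{thm:mix}
Let $\gamma\in(0,1]$, $\eta\in(0,1)$ and $N\ge1$. Put $\ell=\lceil2\log_2(1/\gamma)\rceil+4$, $\lambda=\lceil\ln(N/\eta)\rceil$ and $K=16\ell\lambda$. There is a randomized procedure that, given elements $s_1,\dots,s_m$ of any group, computes $h_1,\dots,h_K$ with $O(m\ell^5\lambda^2+\ell^{12}\lambda^3)$ multiplications and inversions, such that the following holds. For every unitary representation $\rho$ of dimension at most $N$ and gap at least $\gamma$, the random cube element $c$ satisfies
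\[
\E_{h_1,\dots,h_K}\,\big\|\E_c\,\rho(c)\big\|_2^2\ \le\ \eta ,
\]
where $\|\cdot\|_2$ is the Frobenius norm. Each $h_i$ is a word of length at most $(3K2^\ell)^K$ in the $s_j^{\pm1}$.
\end{theorem}

Cubes go back to Babai and Szemer\'edi~\cite{BS84}. Babai~\cite{Bab91}, Cooperman~\cite{Coo02} and Dixon~\cite{Dix08} use them to sample from a finite group $G$, and our outer loop follows the latter two. Their costs, like that of product replacement with an accumulator~\cite{MM25}, are polynomial in $\log|G|$, whereas our groups are infinite. Our inner loop alternates squaring and subsampling, as in~\cite{RV05,PS14}. Cayley graphs can be sparsified by importance sampling~\cite{HLMPZ25}, but we cannot afford to compute importance scores in a representation of dimension about $d^4$. The new point is that \emph{uniform} subsampling works. In particular, the procedure never looks at $\rho$.

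\subsection{Conclusion and Open Problems}

Unless the gap is extremely small, universality can be tested in nearly matrix multiplication time. Three limitations remain. Without an assumption on the gap we only have Theorem~\ref{thm:exact}, and we do not know whether the extra factor $d$ can be removed. Both tests need at least one Hamiltonian, so they do not improve on~\cite{SMZ21} for purely discrete gate sets. Finally, the power of $\log(1/\gamma)$ in Theorem~\ref{thm:mix} is large, and we have not tried to optimize it.

\section{Preliminaries}\label{sec:prelim}

We write $\|X\|$ for the operator norm, $\|X\|_2$ for the Frobenius norm, and $\|X\|_4=\|X^*X\|_2^{1/2}$. We use freely that $\|XY\|_p\le\|X\|_p\|Y\|$ and $\|X\|_4^4\le\|X\|^2\|X\|_2^2$. For a random matrix, $\tn{X}=(\E\|X\|_4^4)^{1/4}$ is a norm. The positive semidefinite order is $\preceq$. As usual, $d^\omega$ hides an arbitrarily small constant in the exponent, and high probability means $1-d^{-a}$ for any fixed $a$.

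We need the matrix Chernoff bound~\cite{Tro12} in the following form. Let $X_1,\dots,X_q$ be independent $n\times n$ matrices with $0\preceq X_i\preceq RI$ and $\E X_i\succeq\mu I$. Then $\frac1q\sum_iX_i\succeq\frac\mu2I$ except with probability $n\,e^{-q\mu/(8R)}$.

\subsection{Systems}

The space $\su(d)$ of traceless skew-Hermitian matrices and the space $\C^{d\times2}$ are viewed as real vector spaces with inner product $\operatorname{Re}\tr(X^*Y)$. Let $\Ad_g(Y)=gYg^{-1}$. A \emph{gate} is a unitary matrix. A \emph{Hamiltonian} is an element of $\su(d)$ of Frobenius norm $1$. Removing the trace only changes global phases, and the scaling is irrelevant for Theorem~\ref{thm:exact}.

Let $G$ be the closure of the group generated by the gates and by all $e^{tH}$, for Hamiltonians $H$ and $t\in\R$. The system is \emph{universal} if $G\supseteq SU(d)$. Fix one of its Hamiltonians $H$, and let
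\[
\Lie=\operatorname{span}_\R\{\Ad_g(H):g\in G\}.
\]
This is a nonzero $\Ad_G$-invariant subspace of the Lie algebra of $G\cap SU(d)$. As $SU(d)$ acts irreducibly on $\su(d)$, the system is universal if and only if $\Lie=\su(d)$. If there are no gates, the Lie algebra generated by the Hamiltonians is also invariant, so universality is the Lie algebra rank condition.

\begin{definition}[Gap]\label{def:gap}
Let $s_1,\dots,s_m$ be the gates together with the exponentials $e^{H'}$ of the Hamiltonians. The \emph{gap} of the system is the minimum of
\[
\frac1{2m}\sum_{i=1}^m\big\|\Ad_{s_i}\Phi\Ad_{s_i}^{-1}-\Phi\big\|_2^2
\]
over all linear maps $\Phi:\su(d)\to\su(d)$ with $\tr\Phi=0$ and $\|\Phi\|_2=1$.
\end{definition}

If the system is not universal, the traceless part of the orthogonal projection onto $\Lie$ shows that the gap is zero. Conversely, suppose that the sum vanishes for some $\Phi$. A Hamiltonian $H'$ acts on the space of such maps with eigenvalues of modulus at most $4<2\pi$, so $\Phi$ is fixed by $e^{tH'}$ for all $t$. Thus $\Phi$ is a non-scalar map commuting with $\Ad_G$. The adjoint representation of $SU(d)$ is absolutely irreducible, so the system is not universal.

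\section{Exact Universality Testing}\label{sec:exact}

This section proves Theorem~\ref{thm:exact}. Its criterion, Lemma~\ref{lem:two}, is used again for the main theorem.

\subsection{Universality Testing is Singularity-Hard}

\begin{observation}\label{obs:hard}
Deciding whether an $n\times n$ matrix is invertible reduces in time $O(n^2)$ to deciding universality for three Hamiltonians in dimension $2n$.
\end{observation}
\begin{proof}
Let $B\ne0$ be the matrix and assume $n\ge3$. Write $J(X)=\left(\begin{smallmatrix}0&X\\-X^*&0\end{smallmatrix}\right)$. Take $J(B)$, $H_1\oplus0$ and $H_2\oplus0$, where $H_1,H_2$ is a fixed generating pair of $\su(n)$. If $Bv=0$ with $v\neq 0$, all three annihilate $(0,v)$, and the system is not universal. Otherwise, note that $[Y\oplus0,J(X)]=J(YX)$, and that $\su(n)$ generates $\C^{n\times n}$ as a real associative algebra. The generated Lie algebra thus contains every $J(X)$, and these matrices generate $\su(2n)$.
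\end{proof}

\subsection{Two Vectors Suffice}

A \emph{frame} is a matrix $U\in\C^{d\times2}$ with $U^*U=I$. Let $T_U$ be the space of all $Z\in\C^{d\times2}$ for which $U^*Z$ is skew-Hermitian. It has dimension $4d-4$ and contains $YU$ for all $Y\in\su(d)$.

\begin{lemma}\label{lem:lift}
For every $Z\in T_U$ there is $Y\in\su(d)$ with $YU=Z$ and $\|Y\|_2^2\le3\|Z\|_2^2$.
\end{lemma}
\begin{proof}
In an orthonormal basis extending $U$, write $Z=\binom ab$ with $a$ of size $2\times2$. Take $Y=\left(\begin{smallmatrix}a&-b^*\\b&t\end{smallmatrix}\right)$ with $t=-\frac{\tr a}{d-2}I$. Then $\|t\|_2^2\le|\tr a|^2\le2\|a\|_2^2$.
\end{proof}

\begin{lemma}[Two-Vector Criterion]\label{lem:two}
Let $U\in\C^{d\times2}$ have rank $2$. The system is universal if and only if $\dim_\R\Lie U=4d-4$.
\end{lemma}
\begin{proof}
Multiplying $U$ on the right by an invertible matrix does not change $\dim\Lie U$, so assume that $U$ is a frame. If $\Lie=\su(d)$, then $\Lie U=T_U$ by Lemma~\ref{lem:lift}.

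Conversely, let $\dim\Lie U=4d-4$. The frames form a connected manifold of dimension $4d-4$. The orbit $GU$ is compact and has full dimension, so it is closed and open, and $G$ is transitive on frames. Hence for every unitary $w$ and all unit vectors $u,v$, there is $g\in G$ with $gu=wu$ and $gv=wv$.

Let $\Pi$ be the orthogonal projection of $\su(d)$ onto $\Lie$, which commutes with $\Ad_G$. With $X_u=i(uu^*-I/d)$ we obtain
\[
\langle\Pi\Ad_wX_u,\Ad_wX_v\rangle=\langle\Pi\Ad_gX_u,\Ad_gX_v\rangle=\langle\Pi X_u,X_v\rangle .
\]
The matrices $X_u$ span $\su(d)$, so $\Pi$ commutes with $\Ad_w$ for every unitary $w$. Since $\Lie\ne0$, it follows that $\Lie=\su(d)$.
\end{proof}

\subsection{Universality Testing via Generic Rank}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
To a gate $s$ we associate the map $Y\mapsto sYs^{-1}$, and to a Hamiltonian $H'$ the map $Y\mapsto[H',Y]$. Call these $m$ maps the \emph{moves}. A subspace of $\su(d)$ is $\Ad_G$-invariant if and only if it is closed under the moves.

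Choose the $4d$ real coordinates of $U\in\C^{d\times2}$ independently and uniformly from $\{1,\dots,4d^{a+1}\}$. We maintain a list $\mathcal B$, initially empty, and a queue of candidates, initially containing $H$. For each candidate $Y$, test whether $YU$ lies in the real span of $\{Y'U:Y'\in\mathcal B\}$. If not, add $Y$ to $\mathcal B$ and put its $m$ images under the moves into the queue. When the queue is empty, accept if and only if $|\mathcal B|=4d-4$.

\paragraph{Running Time.}
A candidate is stored as a member of $\mathcal B$ together with a move. Its product with $U$ then takes $O(1)$ matrix-vector products, and the span test in $\R^{4d}$ takes $O(d^2)$ operations. Only the at most $4d$ candidates that enter $\mathcal B$ are multiplied out. The total is $O(md\cdot d^2+d\cdot d^\omega)$.

\paragraph{Soundness.}
We have $\mathcal B\subseteq\Lie$. If $U$ has rank at most $1$, then $\dim\Lie U\le2d<4d-4$. So acceptance implies that $U$ has rank $2$, and Lemma~\ref{lem:two} applies.

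\paragraph{Completeness.}
First run the algorithm with indeterminates as the coordinates of $U$, testing dependence over the field of rational functions. Let $Y_1,\dots,Y_r$ be the resulting list. Let $\mathfrak M$ be the space of all $Y\in\su(d)$ that satisfy an identity
\begin{equation}\label{eq:span}
YU=\sum_if_i(U)\,Y_iU
\end{equation}
with real rational functions $f_i$. By construction, $\mathfrak M$ contains $H$ and all images of the $Y_i$ under the moves.

We claim that $\mathfrak M$ is closed under the moves. For a gate $s$, substituting $s^{-1}U$ in~\eqref{eq:span} and multiplying by $s$ gives
\[
sYs^{-1}U=\sum_if_i(s^{-1}U)\,sY_is^{-1}U .
\]
For a Hamiltonian $H'$, let $\partial$ be the derivative at $U$ in the direction $H'U$. Multiplying~\eqref{eq:span} by $H'$ and subtracting its derivative gives
\[
[H',Y]U=\sum_if_i(U)\,[H',Y_i]U-\sum_i(\partial f_i)(U)\,Y_iU .
\]
This proves the claim, and so $\mathfrak M\supseteq\Lie$. For a universal system, Lemma~\ref{lem:two} now gives $r=4d-4$.

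Some $r\times r$ minor of the real vectors $Y_1U,\dots,Y_rU$ is a nonzero polynomial of degree $r$. By the Schwartz--Zippel lemma, it vanishes at our random $U$ with probability at most $d^{-a}$. If it does not vanish, the accepted candidates stay independent and the rejected ones stay dependent. The actual run then agrees with the symbolic run and accepts.
\end{proof}

\section{Technical Overview: Avoiding the Long Chain of Products}

By Lemma~\ref{lem:two}, we only need vectors $cHc^{-1}U$ that span $T_U$. If $c$ comes from a short cube, then $\tilde O(d)$ such vectors can be computed together with few matrix products, without ever forming $cHc^{-1}$. They span $T_U$ once the cube is well mixed in the representation of Definition~\ref{def:gap}. The main work is therefore Theorem~\ref{thm:mix}.

\paragraph{Squaring and Subsampling.}
Replacing a lazy walk by its square nearly doubles a small gap, but it squares the number of generators. So we keep only a pool of $k$ random products, and repeat $\ell$ times. The obvious analysis fails. A single member of a pool of size $k$ may account for all of the displacement of some vector. The matrix Chernoff bound then asks for about $k\log N$ samples, and the pool grows geometrically.

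\paragraph{Fourth Moments Grow Additively.}
Instead, we track the norm $\tn{\cdot}$ of the displacement $\rho(g)-I$, normalized by the current Laplacian. Up to a unitary factor, the displacement of a quotient $g'^{-1}g$ is the difference $\rho(g)-\rho(g')$ of two independent copies. Such a difference has norm at most $\sqrt2$ times that of one centered copy, plus a second-moment term (Lemma~\ref{lem:diff}). The Laplacian doubles at the same time, which cancels the factor $\sqrt2$. The normalized quantity thus grows only additively, and a single pool size suffices for all $\ell$ levels.

\paragraph{Localizing the Error.}
Fourth moments bound the sampling error in the Frobenius norm only. On its own, this would handle most of the $N$ directions but not all of them. We therefore work in phases, each of which extends the cube by one element. Within a phase we insert fresh samples of the current cube into every product. The error then scales with the number of directions that the cube has not yet mixed, and each phase shrinks this number by a factor $1-\Omega(1/\ell)$.

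\section{Fast Mixing by Straight-Line Programs}\label{sec:mix}

We now prove Theorem~\ref{thm:mix}. Let $\varepsilon=1/\ell\le1/4$ and $k=2^{15}\ell^2(m+K\ell^6)$. A \emph{step} from a list $S$ is the identity with probability $\varepsilon$. Otherwise it is $s$ or $s^{-1}$, with equal probability, for a uniform $s\in S$.

\subsection{The Procedure}

Start with the empty cube and perform $K$ phases. In a phase, $c$ and $c'$ denote fresh independent random elements of the current cube.
\begin{enumerate}
\item Let $S_0=(s_1,\dots,s_m)$.
\item For $j=0,\dots,\ell-1$, let $S_{j+1}$ consist of $k$ independent samples of
$h=(c'^{-1}g')^{-1}(c^{-1}g)$,
where $g,g'$ are independent steps from $S_j$.
\item With probability $1/2$ append a step from $S_\ell$ to the cube. Otherwise append $c'c^{-1}$.
\end{enumerate}
Each sample takes $O(K)$ operations, so the total is $O(K^2\ell k)=O(m\ell^5\lambda^2+\ell^{12}\lambda^3)$. Suppose that the members of the cube have word length at most $\Lambda$, where $\Lambda\ge1$. The maximum length $w_j$ in $S_j$ satisfies $w_{j+1}\le2w_j+2K\Lambda$, so the new member has length at most $3K2^\ell\Lambda$. This gives the length bound.

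Fix a representation $\rho$ as in the theorem, and write $g$ for $\rho(g)$. For the cube at the start of a phase, let
\[
M=\E\,c,\qquad P=M^*M,\qquad D=\tr P=\|M\|_2^2 .
\]

\begin{lemma}[One Phase]\label{lem:phase}
If $D^+$ is the value of $D$ after the phase, then $\E D^+\le(1-\frac1{16\ell})D$.
\end{lemma}

Initially $D\le N$, so after $K$ phases the expectation of $D$ is at most $Ne^{-\lambda}\le\eta$. It remains to prove Lemma~\ref{lem:phase}.

\subsection{Three Inequalities}

\begin{lemma}\label{lem:cube}
Every element $c$ of the cube satisfies $\|cx-Mx\|^2\le K\langle x,(I-P)x\rangle$ for all $x$.
\end{lemma}
\begin{proof}
Let the cube be $h_1,\dots,h_r$ with $r\le K$. Put $x_0=x$ and $x_i=\frac12(I+h_i)x_{i-1}$, so that $x_r=Mx$. For both values of $e_i$, the distance from $h_i^{e_i}x_{i-1}$ to $x_i$ is $a_i=\frac12\|(I-h_i)x_{i-1}\|$. By unitarity, $\|cx-Mx\|\le\sum_ia_i$. The parallelogram law gives $a_i^2=\|x_{i-1}\|^2-\|x_i\|^2$, so $\sum_ia_i^2=\|x\|^2-\|Mx\|^2$. Now apply Cauchy--Schwarz.
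\end{proof}

\begin{lemma}\label{lem:diff}
If $X,X'$ are independent, identically distributed matrices with mean zero, then
\[
\tn{X-X'}\le\sqrt2\,\big(\tn X+\|\E X^*X\|_2^{1/2}\big).
\]
\end{lemma}
\begin{proof}
Let $a=X^*X$, $a'=X'^*X'$ and $b=X^*X'$. Then $(X-X')^*(X-X')=a+a'-b-b^*$. Terms that are linear in $X$ or in $X'$ have mean zero, so
\[
\tn{X-X'}^4=2\tn X^4+2\|\E a\|_2^2+2\,\E\|b\|_2^2+2\operatorname{Re}\E\tr(b^2).
\]
We have $\|b\|_2^2=\tr(XX^*X'X'^*)\le\|X\|_4^2\|X'\|_4^2$, and therefore $\E\|b\|_2^2\le\tn X^4$. Moreover,
\[
|\tr(b^2)|=|\tr((X'X^*)^2)|\le\|X'X^*\|_2^2=\tr(aa'),
\]
and $\E\tr(aa')=\|\E a\|_2^2$. Altogether, $\tn{X-X'}^4\le4\tn X^4+4\|\E a\|_2^2$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $Q$ be Hermitian with $\|Q\|\le1$. If $0\preceq\Sigma\preceq I-Q$ and $Y^*(I-Q)Y\preceq I$, then
\[
\|\Sigma^{1/2}Y\|_2\le\|Q\|_2+\sqrt{2\tr\Sigma}.
\]
\end{lemma}
\begin{proof}
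The matrix $V=(I-Q)^{1/2}Y$ has norm at most $1$. Split $Y=QY+(I-Q)Y$. For the first part, $\|\Sigma^{1/2}QY\|_2\le\|QV\|_2\le\|Q\|_2$. For the second, use $\|(I-Q)Y\|\le\sqrt2$.
\end{proof}

\subsection{Analysis of One Level}

Fix the cube. For a level $j$, let $A$ be the mean of a step from $S_j$, and put
\[
W=M^*AM,\qquad\Delta=I-W,\qquad B_g=(g-I)M .
\]
We add the subscript $j$ when needed. The matrix $A$ is Hermitian with $(2\varepsilon-1)I\preceq A\preceq I$. Consequently,
\begin{equation}\label{eq:basic}
I+W\succeq\tfrac2\ell I,\qquad \Delta=(I-P)+(P-W),\qquad P-W=\tfrac12\E_gB_g^*B_g ,
\end{equation}
where $g$ is a step from $S_j$. Both summands of $\Delta$ are positive semidefinite. Also $\|W\|_2^2\le D$ and $\|M\|_4^4\le D$.

\paragraph{The Normalization.}
We would like to normalize by $\Delta_j^{-1/2}$, but sampling may make $\Delta_j$ singular in a few directions. So we define substitutes $Y_j$, which are used only in the analysis. The gap assumption gives $I-A_0\succeq\frac34\gamma I$, and hence $\Delta_0\succeq(I-P)+\frac34\gamma P\succeq\frac34\gamma I$. Let $Y_0=\Delta_0^{-1/2}$ and
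\[
\hat Y_j=(I+W_j)^{-1/2}Y_j,\qquad
F_j=\frac{\hat Y_j^*\Delta_{j+1}\hat Y_j}{1-\varepsilon},\qquad
Y_{j+1}=\frac{\hat Y_j\max(F_j,1)^{-1/2}}{\sqrt{1-\varepsilon}},
\]
where the maximum is applied to the eigenvalues. Then $Y_{j+1}^*\Delta_{j+1}Y_{j+1}=\min(F_j,1)$. Thus at every level
\begin{equation}\label{eq:inv}
\hat Y^*(I-W^2)\hat Y=Y^*\Delta Y\preceq I,\qquad\hat Y^*\Delta\hat Y\preceq\tfrac\ell2I .
\end{equation}
For $w\in[2/\ell-1,1]$ we have
\[
\big((1+w)^{-1/2}-2^{-1/2}\big)^2\le\frac1{1+w}-\frac12\le\frac\ell4(1-w).
\]
Applying this to $W$ and using $Y^*\Delta Y\preceq I$ yields
\begin{equation}\label{eq:shrink}
\|\hat Y-Y/\sqrt2\|^2\le\ell/4,\qquad\|\hat Y\|^2\le\tfrac12\|Y\|^2+\ell/4 .
\end{equation}

The next lemma is the additive growth described in the overview. Let $\tau=(K\ell^2D)^{1/4}$.

\begin{lemma}[Additive Growth]\label{lem:level}
Condition on $S_0,\dots,S_j$. Let $g$ be a step from $S_j$, and let $h$ be a sample as drawn for $S_{j+1}$. Then $\tn{B_h\hat Y}\le\tn{B_gY}+6\tau$.
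\end{lemma}
\begin{proof}
The random matrix $c^{-1}gM$ has mean $W$, so $X=(c^{-1}gM-W)\hat Y$ has mean zero. Let $X'$ be the copy formed from $c',g'$. Then $B_h\hat Y=(c'^{-1}g')^{-1}(X-X')$, and so $\tn{B_h\hat Y}=\tn{X-X'}$. With $C=c^{-1}M-P$ we decompose
\[
X=c^{-1}B_gY/\sqrt2+c^{-1}B_g(\hat Y-Y/\sqrt2)+C\hat Y+(P-W)\hat Y .
\]
We show that each of the last three terms has norm $\tn{\cdot}$ at most $\tau$.
\begin{itemize}
\item For the second term, combine $\|B_g\|_4\le2D^{1/4}$ with~\eqref{eq:shrink}.
\item For the third term, let $V=(I-P)^{1/2}\hat Y$. By~\eqref{eq:basic} and~\eqref{eq:inv}, $\|V\|^2\le\ell/2$. Lemma~\ref{lem:cube} gives
\[
\|Cx\|\le\|Mx-cx\|+\|(I-P)x\|\le2\sqrt K\,\|(I-P)^{1/2}x\|,
\]
so $\|C\hat Y\|^2\le2K\ell$. Since $\E\,C^*C=P-P^2$, also $\E\|C\hat Y\|_2^2=\|P^{1/2}V\|_2^2\le D\ell/2$. Hence $\tn{C\hat Y}^4\le K\ell^2D$.
\item The fourth term equals $M^*(I-A)^{1/2}\cdot(I-A)^{1/2}M\hat Y$. The first factor has $\|\cdot\|_4$-norm at most $\sqrt2D^{1/4}$. The second has squared operator norm $\|\hat Y^*(P-W)\hat Y\|\le\ell/2$.
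\end{itemize}
Therefore $\tn X\le\tn{B_gY}/\sqrt2+3\tau$.

Next, $\E X^*X=\hat Y^*\Sigma\hat Y$, where $\Sigma=P-W^2$ satisfies $0\preceq\Sigma\preceq I-W^2$. By~\eqref{eq:inv}, $\E X^*X\preceq I$. Lemma~\ref{lem:trace} with $Q=W^2$ bounds its trace by $(1+\sqrt2)^2D\le6D$. So $\|\E X^*X\|_2^2\le6D\le\tau^4$. Lemma~\ref{lem:diff} now gives $\tn{X-X'}\le\tn{B_gY}+4\sqrt2\,\tau$.
\end{proof}

\subsection{Analysis of One Phase}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
We bound the fourth moments, then the sampling error, and then the progress.

\paragraph{Fourth Moments.}
Let $\beta_j=\tn{B_gY_j}$ and $\alpha_j=\tn{B_h\hat Y_j}$, where the expectations now also range over the pools. Lemma~\ref{lem:level} and Minkowski's inequality give $\alpha_j\le\beta_j+6\tau$. Note that $B_{h^{-1}}=-h^{-1}B_h$, that the identity contributes nothing, and that $\max(F_j,1)^{-1/2}$ has norm at most $1$. Hence $\beta_{j+1}^4\le(1-\varepsilon)^{-1}\alpha_j^4$.

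At level $0$, \eqref{eq:basic} gives $\sum_iB_{s_i}^*B_{s_i}\preceq3m\Delta_0$, so $\|B_gY_0\|^2\le3m$. Lemma~\ref{lem:trace} with $Q=W_0$ and $\Sigma=P-W_0$, whose trace is at most $2D$, gives $\E\|B_gY_0\|_2^2\le18D$. Thus $\beta_0^4\le54mD$. Since $(1-\varepsilon)^{-(\ell-1)}<3$, for all $j<\ell$ we obtain
\begin{equation}\label{eq:alpha}
\alpha_j^4\le3(\beta_0+6\ell\tau)^4\le24\,(54m+1296K\ell^6)\,D\le kD/\ell^2 .
\end{equation}

\paragraph{Sampling Error.}
Let $\delta_j=\|I-Y_j^*\Delta_jY_j\|_2$, so that $\delta_0=0$. Write $\E_j$ for the expectation given $S_0,\dots,S_j$. By~\eqref{eq:basic},
\[
\Delta_{j+1}=(I-P)+\frac{1-\varepsilon}{2k}\sum_{h\in S_{j+1}}B_h^*B_h .
\]
We have $\E_jh=A_jMM^*A_j$, and so $\frac12\E_jB_h^*B_h=P-W_j^2$. It follows that $\E_j\Delta_{j+1}\succeq(1-\varepsilon)(I-W_j^2)$. By~\eqref{eq:inv}, $\E_jF_j\succeq Y_j^*\Delta_jY_j$.

Now $\delta_{j+1}=\|I-\min(F_j,1)\|_2$ is the Frobenius distance from $F_j-I$ to the positive semidefinite cone. In the sum
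\[
F_j-I=(\E_jF_j-Y_j^*\Delta_jY_j)+(Y_j^*\Delta_jY_j-I)+(F_j-\E_jF_j),
\]
the first term lies in this cone. Hence $\delta_{j+1}\le\delta_j+\|F_j-\E_jF_j\|_2$. The last matrix is the average of $k$ conditionally independent centered copies of $\frac12(B_h\hat Y_j)^*(B_h\hat Y_j)$. Its expected squared norm is therefore at most $\alpha_j^4/(4k)$. Summing over the levels and using~\eqref{eq:alpha} gives
\[
\E\,\delta_\ell\le\sqrt D/2 .
\]

\paragraph{Progress.}
By~\eqref{eq:shrink}, $\|Y_{j+1}\|^2\le\frac23\|Y_j\|^2+\frac\ell3$. Since $\|Y_0\|^2\le\frac4{3\gamma}$ and $(2/3)^\ell\le\gamma/5$, we get $\|Y_\ell\|^2\le1+\ell\le2\ell$. The square matrix $V=\Delta_\ell^{1/2}Y_\ell$ thus satisfies $VV^*\preceq2\ell\Delta_\ell$ and $\|I-VV^*\|_2=\|I-V^*V\|_2=\delta_\ell$. Therefore
\[
2\ell\tr(P\Delta_\ell)\ge\tr(PVV^*)\ge D-\sqrt D\,\delta_\ell ,
\]
and so $\E\tr(P\Delta_\ell)\ge D/(4\ell)$.

Appending $h$ to the cube replaces $M$ by $\frac12(I+h)M$, so $D^+=D-\frac14\|B_h\|_2^2$. Condition on the pools. If $h$ is a step from $S_\ell$, then $\frac12\E\|B_h\|_2^2=\tr(P-W_\ell)$. If $h=c'c^{-1}$, then $\frac12\E\|B_h\|_2^2=\tr(P-P^2)$. By~\eqref{eq:basic}, the sum of these two traces is at least $\tr(P\Delta_\ell)$. We conclude that
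\[
\E D^+\le D-\tfrac14\E\tr(P\Delta_\ell)\le\Big(1-\frac1{16\ell}\Big)D.\qedhere
\]
\end{proof}

\section{Universality Testing in Nearly Matrix Multiplication Time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We describe one trial in exact arithmetic and treat rounding at the end. The algorithm runs $O(\log d)$ trials and accepts if one of them does.
\begin{enumerate}
\item Apply Theorem~\ref{thm:mix} to the matrices $s_1,\dots,s_m$ of Definition~\ref{def:gap}, with $N=d^4$ and $\eta=1/(400d^4)$.
\item Let $u$ have independent random signs in the first $\lfloor d/2\rfloor$ coordinates and zeros elsewhere. Define $v$ likewise on the other coordinates. Normalize both to obtain a frame $U=(u,v)$.
\item Draw $q=\Theta(d\log^2d)$ random cube elements $c_1,\dots,c_q$, and compute $z_i=c_iHc_i^{-1}U\in T_U\subseteq\R^{4d}$.
\item Let $\Gamma=\frac1q\sum_iz_iz_i^{\mathsf T}+\Pi^\perp$, where $\Pi^\perp:Z\mapsto\frac12U(U^*Z+Z^*U)$ is the orthogonal projection onto $T_U^\perp$. Let $t$ be the least power of two with $t\ge24d^2\ln(16d)$. Accept if $\tr(I-\Gamma)^t<1/2$.
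\end{enumerate}
Since $\|z_i\|\le\|H\|_2=1$, we always have $0\preceq\Gamma\preceq I$.

\paragraph{Soundness.}
Each $z_i$ lies in $\Lie U$. If the system is not universal, this is a proper subspace of $T_U$ by Lemma~\ref{lem:two}. Then $\Gamma$ is singular and the trace is at least $1$, whatever the random choices.

\paragraph{Completeness.}
Let the gap be at least $\gamma$. We apply Theorem~\ref{thm:mix} to the complexification of the representation on traceless maps $\Phi$ from Definition~\ref{def:gap}. By Markov's inequality, with probability at least $0.99$ the cube satisfies $\|\E_c\rho(c)\|\le1/(2d^2)$. Fix such a cube. View $H$ as a unit vector of $\su(d)$, and take $\Phi=HH^{\mathsf T}-I/(d^2-1)$. As $\|\Phi\|_2\le1$, we obtain
\[
\E_c\langle\Ad_cH,Y\rangle^2\ge\Big(\frac1{d^2-1}-\frac1{2d^2}\Big)\|Y\|_2^2\ge\frac{\|Y\|_2^2}{2d^2}\qquad\text{for all }Y\in\su(d).
\]
Let $\varphi(Y)=YU$ and $z=\varphi(\Ad_cH)$. Lemma~\ref{lem:lift} implies $\|\varphi^*Z\|_2^2\ge\|Z\|_2^2/3$ for $Z\in T_U$. So for every frame $U$ we have $\E_c\,zz^{\mathsf T}\succeq I/(6d^2)$ on $T_U$.

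The random choice of $U$ serves to bound $\|z\|$. For a vector $\xi$ of random signs and a matrix $B$ with $\|B\|_2\le1$, we have $\E\exp(\|B\xi\|^2/4)\le\sqrt2$. Indeed, by convexity it suffices to treat $\langle a,\xi\rangle^2$ for a real unit vector $a$, and the even moments of $\langle a,\xi\rangle$ are at most those of a standard Gaussian. We have $\|z\|^2=\|Hc^{-1}u\|^2+\|Hc^{-1}v\|^2$, and both supports have size at least $d/3$. Therefore
\[
\Pr_{U,c}\big[\|z\|^2>R\big]\le\frac1{1200d^2}\qquad\text{for}\qquad R=\frac{24\ln(3600d^2)}d .
\]
With probability at least $0.99$ over $U$, the probability over $c$ alone is at most $1/(12d^2)$. Fix such a $U$, and replace $z$ by $0$ whenever $\|z\|^2>R$. This can only decrease $\Gamma$. Because $\|z\|\le1$, the second moment on $T_U$ remains at least $I/(12d^2)$.

For a sufficiently large constant in $q$, the matrix Chernoff bound gives $\Gamma\succeq I/(24d^2)$ with probability at least $0.99$. The trace is then at most $4d\cdot e^{-t/(24d^2)}\le1/4$. So a trial accepts with probability at least $0.97$.

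\paragraph{Running Time.}
Step 1 takes $m\polylog(d/\gamma)$ matrix products, since inverses are adjoints. In Step 3, we place $q$ copies of $U$ side by side. We multiply this $d\times2q$ matrix by $h_K^{-1},\dots,h_1^{-1},H,h_1,\dots,h_K$ in turn. After multiplying by $h_i^{\pm1}$, we restore the old columns of all samples with $e_i=0$. This takes $O(K\log^2d)$ products of $d\times d$ matrices. Step 4 takes $O(\log^2d)$ further products, using repeated squaring for the power.

\paragraph{Precision.}
We work in fixed point with $b+O(\log d)$ bits. Each product is computed exactly by fast integer matrix multiplication and then rounded with error at most $2^{-b}$ in operator norm. The exponentials $e^{H'}$ are computed to the same accuracy from $O(b)$ terms of their Taylor series, with $O(\log b)$ additional guard bits. By induction, a word of length $w$ in the unitaries $s_i^{\pm1}$ is computed with error at most $(1+2^{-b})^{2w-1}-1$. All words in Step 1 have length at most $(3K2^\ell)^K$. Steps 2--4 magnify the errors by a factor polynomial in $d$ and $K$. Hence
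\[
b=O(K(\ell+\log K)+\log d)=\polylog(d/\gamma)
\]
suffices to compute the trace within $1/10$. The exact trace is at least $1$ for a non-universal system and at most $1/4$ in a successful trial, so both conclusions survive rounding.
\end{proof}

\end{document}
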